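\documentclass[reprint,aps,prl]{revtex4-1}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Singular Continuous Spectra in a Driven Nonlinear Resonator:\\
Rigorous Generation by a Drive with a Discrete Spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A linear resonator cannot turn a line spectrum into a continuous one. We ask whether a lossless nonlinear resonator can. We study the cylindrical cavity with exponential nonlinearity for which Petrov and Kudrin reported, on numerical grounds, exact solutions with singular continuous spectra. We prove first that those solutions, if single-valued, have discrete spectra. We then prove that the effect does occur in this cavity, and in a stronger form, since the drive itself can have a purely discrete spectrum. There exists an arbitrarily weak voltage pulse that exactly interchanges two opposite nonlinear normal modes. Suitable trains of this pulse excite shock-free solutions of the Maxwell equations with a singular continuous spectral component at every interior point. The component is found explicitly and can carry almost all of the power on the axis. Absolutely continuous spectra can be generated in the same way.
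\end{abstract}

\maketitle

Driven nonlinear resonators are a standard setting for studying the passage from regular to chaotic motion. Between the line spectra of the former and the broad spectra of the latter lie singular continuous spectra, which have neither lines nor a density. They are familiar from aperiodic structures~\cite{Aub} and quasiperiodically forced maps~\cite{P95}. Wiersig~\cite{Wie} proved their existence in a billiard in which a sign variable is switched by a quasiperiodic motion.

Much less is known for nonlinear fields. Petrov and Kudrin found exact implicit solutions of the Maxwell equations in a medium with exponential nonlinearity~\cite{PK10} and applied them to a driven cavity~\cite{PK12}. From the numerical scaling of Fourier sums they concluded that the oscillations are not almost periodic and have singular continuous components. The conclusion is repeated in~\cite{KKP}, and we know of no proof or refutation of it. Moreover, the component was reported in the wall field, which is the drive. Thus, even if present, it would not have been created by the resonator.

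In this work, we settle both points. Theorem~1 shows that the solutions of~\cite{PK12} do not have the reported spectrum. Theorems~2 and~3 give other exact solutions, in the same cavity, whose continuous spectrum is created from a drive that has none. The idea of a switched sign is the one used in~\cite{Wie}. The new ingredient is a single pulse that performs the switching exactly, from either initial sign, for a quasilinear wave equation.

Consider a cylinder of radius $a$ with axisymmetric fields $E=E_z$ and $H=H_\phi$, filled with a medium in which $dD_z/dE=\epsilon_0\varepsilon_1e^{\alpha E}$, $\alpha\ne0$. Put $\rho=r/a$, $\tau=t(\epsilon_0\varepsilon_1\mu_0)^{-1/2}/a$, $u=\alpha E/2$, and $v=\alpha\rho H[\mu_0/(\epsilon_0\varepsilon_1)]^{1/2}/2$. The Maxwell equations become
\begin{equation}
\partial_\rho v=\rho e^{2u}\partial_\tau u,\qquad
\partial_\tau v=\rho\,\partial_\rho u. \label{max}
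\end{equation}
The drive is the wall field $u(1,\tau)$, which is proportional to the applied voltage. A $C^1$ field is determined by its initial state and the drive, by the usual energy estimate for the difference of two solutions.

For a function $g(T)$, define
\begin{align}
U[g](R,T)&=\frac1\pi\int_0^\pi g(T+R\cos\vartheta)\,d\vartheta,\nonumber\\
V[g](R,T)&=\frac R\pi\int_0^\pi g(T+R\cos\vartheta)\cos\vartheta\,d\vartheta. \label{UV}
\end{align}
These functions obey the linear equations $V_R=RU_T$ and $V_T=RU_R$. On $e^{i\Omega T}$, the operations $U$ and $V$ act as multiplication by $J_0(\Omega R)$ and $iRJ_1(\Omega R)$. The solution of system~(\ref{max}) found in~\cite{PK10} then reads
\begin{equation}
u=U[g](\rho e^u,\tau+v),\qquad v=V[g](\rho e^u,\tau+v). \label{imp}
\end{equation}
We call $g$ the axis signal, since $u(0,\tau)=g(\tau)$.

Suppose that $g\in C^l$ and
\begin{equation}
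|g|\le1/10,\qquad |g'|\le1/10. \label{small}
\end{equation}
For $\rho\le1$, the right-hand sides of Eqs.~(\ref{imp}) take values in the rectangle $|u|\le0.1$, $|v|\le0.12$, and their partial derivatives there are less than $1/8$ in modulus. By contraction, the root is unique and gives a $C^l$ field for all $\tau$. The field at time $\tau$ depends only on the values of $g$ in $[\tau-2,\tau+2]$.

By the spectrum of a bounded signal $f$ we mean the measure $\mu_f$ defined by
\begin{equation}
\lim_{\Theta\to\infty}\frac1\Theta\int_0^\Theta f(\tau+\tau')f(\tau)\,d\tau
=\int e^{i\Omega\tau'}d\mu_f(\Omega). \label{spec}
\end{equation}
In a linear cavity, the electric field at radius $\rho$ has the spectrum $J_0^2(\Omega\rho)\,d\mu_g$. Since $J_0$ has countably many zeros, a discrete spectrum at the wall forces a discrete spectrum everywhere.

Let $\kappa_n$ be the positive zeros of $J_0$. The axis signal of~\cite{PK12} is the sum of two sinusoids and a series $\sum C_n\sin\kappa_nT$ with $C_n=O(n^{-3/2})$. In the computations reported there, the series was cut off after 100 terms.

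\medskip
\noindent\textbf{Theorem 1.} \emph{Let $g$ be any finite sum of sinusoids. At every radius where Eqs.~(\ref{imp}) have exactly one root for each $\tau\ge0$, the spectra of $u$ and $v$ are purely discrete. For the untruncated signal of~\cite{PK12}, the same holds at almost every such radius.}

\medskip
\noindent\emph{Proof.} Write $g=\sum_j g_j\sin(\omega_jT+\vartheta_j)$ and take $\rho>0$. Let $\mathcal G$ be the compact group obtained by closing the orbit $\theta(\tau)=(\omega_j\tau\bmod2\pi)_j$. The forward orbit is equidistributed in $\mathcal G$. For $\theta\in\mathcal G$, let $g_\theta$ be the signal with phases advanced by $\theta$. The roots of Eqs.~(\ref{imp}) for $g_\theta$ correspond to the preimages of $(\ln\rho,\tau)$ under the map
\[
\Psi_\theta=(\Psi^1,\Psi^2)=(\ln R-U[g_\theta],\;T-V[g_\theta]).
\]
Call a preimage regular if $\Psi_\theta$ is differentiable there with a nonzero Jacobian. A regular preimage has local degree $\pm1$, so it persists under small changes of $\theta$. Two regular preimages of one point would therefore give two roots at some point of the dense forward orbit. This is excluded by hypothesis.

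For a finite sum, $\Psi_\theta$ is smooth, with $\Psi^2_T=R\Psi^1_R$ and $\Psi^2_R=R\Psi^1_T$. Hence a nonregular point of the level set $\Psi^1=\ln\rho$ is either a critical point of $\Psi^2$ in the plane, or a critical point of $\Psi^2$ along a smooth arc of that level set. By Sard's theorem, all preimages are regular for almost every $\tau$. So the set $Z\subset\mathcal G$ of phases having several roots at $\tau=0$ meets each orbit in a null set of times. By Fubini's theorem, $Z$ has Haar measure zero.

The roots are uniformly bounded and form a closed graph over $\mathcal G$. A root therefore exists for every $\theta$, and any choice of it is continuous at each $\theta\notin Z$. Equidistribution applies to bounded functions that are continuous almost everywhere. It turns the limit~(\ref{spec}) into an integral over $\mathcal G$. By Parseval's identity, $\mu_f$ is a sum of atoms at integer combinations of the $\omega_j$.

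For the infinite series, the $n$th term of $\nabla\Psi_\theta$ is $O(1/n)$, locally uniformly in $R>0$. The frequencies $\kappa_n$ are uniformly separated, so the Hausdorff--Young inequality gives $\nabla\Psi_\theta\in L^4_{\rm loc}$. Such planar maps are differentiable almost everywhere, preserve null sets, and obey the area formula~\cite{MM}. Thus all preimages are regular for almost every $(\rho,\tau)$, and the preceding argument applies for almost every $\rho$. $\square$

\medskip
The solution computed in~\cite{PK12} thus either becomes ambiguous at some time or has a discrete spectrum. The intermediate exponents obtained there from finite time series do not indicate a singular continuous component.

We now construct solutions that do have such a component. Put $\kappa=\kappa_1=2.404\ldots$ and $P=2\pi/\kappa$, and fix $0<A\le1/30$. The signals $g=\pm A\cos\kappa T$ give $u(1,\tau)=0$. They are nonlinear normal modes of the undriven cavity~\cite{PK10,KKP}, and we refer to them as the modes $+$ and $-$.

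\medskip
\noindent\textbf{Theorem 2.} \emph{For any integer $l\ge1$ and any $\eta>0$, there exist a multiple $\Delta$ of $P$ and signals $G_\pm\in C^l$ obeying~(\ref{small}) such that}
\begin{equation}
G_\pm(T)=\begin{cases}\pm A\cos\kappa T,&T\le4,\\
\mp A\cos\kappa T,&T\ge\Delta-4,\end{cases} \label{swap}
\end{equation}
\emph{and both signals produce the same wall field $Q(\tau)$. Moreover, $|Q|\le\eta$ and $|G_++G_-|\le\eta$.}

\medskip
The pulse $Q$ vanishes outside $[2,\Delta-2]$. It converts each mode exactly into the other, leaving no other radiation in the cavity. We first derive the spectral consequences and then prove the theorem.

Take any sequence $d_n\in\{0,1\}$, $n\ge0$, and define signs by $s_0=1$ and $s_{n+1}=(-1)^{d_n}s_n$. On $[n\Delta,(n+1)\Delta]$, put $g=s_nA\cos\kappa T$ if $d_n=0$, and $g=G_{s_n}(T-n\Delta)$ if $d_n=1$. For $T<0$, let $g$ grow slowly from zero to $A\cos\kappa T$, the growth being complete at $T=-2$. Equations~(\ref{imp}) then give a global $C^l$ field. It is the response of a cavity initially at rest to one starting pulse, followed by the drive
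\begin{equation}
u(1,\tau)=\sum_{n\ge0}d_nQ(\tau-n\Delta),\qquad\tau\ge0. \label{drive}
\end{equation}

Assume that $d_n$ is almost periodic in the mean square, i.e., a mean-square limit of trigonometric sums. Assume also that
\[
\lim_{N\to\infty}\frac1N\sum_{n<N}s_{n+j}s_n=\int_0^{2\pi}e^{ijx}d\nu(x)
\]
for all $j\ge0$, where $\nu$ has no atoms. We extend $\nu$ periodically to the line.

\medskip
\noindent\textbf{Theorem 3.} \emph{Under these assumptions, the drive~(\ref{drive}) has a purely discrete spectrum. Let $f$ be $u(\rho,\cdot)$ with $0\le\rho<1$, or $v(\rho,\cdot)$ with $0<\rho\le1$. Then $\mu_f$ is the sum of a discrete measure and the nonzero continuous measure}
\begin{equation}
\Delta^{-2}|\hat B(\Omega)|^2\,d\nu(\Delta\Omega). \label{cont}
\end{equation}
\emph{Here $\hat B$ is an entire function, not identically zero, that depends on $\rho$ and on the field component but not on $\{d_n\}$. With $\Delta$ chosen large enough, the ratio of discrete to continuous power on the axis is at most $\eta^2/A^2$.}

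\medskip
\noindent\emph{Proof.} In the $n$th time cell, $f$ is a function of $\tau-n\Delta$, $s_n$, and $s_{n+1}$. Expanding it in $1$, $s_n$, $s_{n+1}$, and $s_ns_{n+1}=1-2d_n$, we obtain, for $\tau\ge0$,
\begin{equation}
f(\tau)=\sum_{n\ge0}\,(B_0+d_nB_1+s_nB)(\tau-n\Delta), \label{dec}
\end{equation}
where $B_0$, $B_1$, and $B$ are bounded and supported in $[-\Delta,\Delta]$. The first two terms form a mean-square almost periodic signal, as does the drive, and so have a discrete spectrum. Since $\nu$ has no atoms, $s_ne^{-inx}$ has zero mean for every $x$. The third term is therefore uncorrelated with the first two. Substituting it into Eq.~(\ref{spec}) gives~(\ref{cont}), with $\hat B$ the Fourier transform of $B$.

Near $\tau=0$, $B$ is half the difference between the fields of the two modes. These satisfy
\[
u=\pm AJ_0(\kappa R)\cos\kappa T,\quad
v=\mp ARJ_1(\kappa R)\sin\kappa T,
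\]
with $R=\rho e^u$ and $T=\tau+v$. At $\tau=0$, both have $v=0$, and equality of their $u$ would force $u=0$ and $J_0(\kappa\rho)=0$. This is impossible for $\rho<1$. For $\rho>0$ we have $J_1(\kappa R)>0$, so equality of their $v$ would force $v=0$ and $\sin\kappa\tau=0$. Hence $B\ne0$ in both cases.

On the axis, the almost periodic part is $d_n(G_++G_-)/2$, which is at most $\eta/2$ in modulus. Increasing $\Delta$ only appends free oscillations to each cell, so the mean square of the remaining part can be made at least $A^2/4$. $\square$

\medskip
Three choices of the sequence are of particular interest.

(i) Let $d_n=1$ exactly when the exponent of 2 in $n+1$ is even. This sequence agrees with a $2^j$-periodic one outside a set of density $2^{-j}$, so it is almost periodic in the mean square. The signs $s_n$ form the Thue--Morse sequence, for which
\begin{equation}
d\nu=\prod_{j\ge0}(1-\cos2^jx)\,\frac{dx}{2\pi} \label{riesz}
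\end{equation}
is purely singular continuous~\cite{Mah,Que}. Equations~(\ref{cont}) and~(\ref{riesz}) give the singular continuous part of the field explicitly and separate it from the lines.

The anomalous scaling sought in~\cite{PK12} also holds. Let $x=\Delta\Omega=2\pi j/(3\cdot2^m)$, with $j$ not divisible by 3. For $J\ge m$,
\[
\Big|\sum_{n<2^J}s_ne^{-inx}\Big|^2=\prod_{i<J}|1-e^{-{\rm i}2^ix}|^2={\rm const}\times3^J,
\]
with a nonzero constant. The corresponding sums for the first two terms of Eq.~(\ref{dec}) are $O(J)$, since they split into $O(J)$ uniformly bounded geometric sums. The zeros of $\hat B$ are isolated. Hence, on a dense set of frequencies,
\[
\Big|\int_0^\Theta fe^{-i\Omega\tau}d\tau\Big|^2\sim{\rm const}\times\Theta^{\log_23},
\qquad\Theta=2^J\Delta\to\infty.
\]

(ii) Let $\sigma=(\sqrt5-1)/2$, and let $d_n=1$ exactly when the fractional part of $n\sigma$ lies in $[0,x_0)$. The lines of the drive are then combinations of the two frequencies $2\pi/\Delta$ and $2\pi\sigma/\Delta$. By equidistribution, $\nu$ is the spectral measure of the constant function for the operator $\varphi(x)\mapsto\pm\varphi(x+\sigma)$ on $L^2(\mathbb R/\mathbb Z)$, with the minus sign on $[0,x_0)$. For any irrational $\sigma$ and almost every $x_0$, this operator has a purely singular continuous spectrum (Riley~\cite{Ril}; see also~\cite{Wie}). Thus a quasiperiodic pulse train with the golden frequency ratio also generates a singular continuous component.

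(iii) Let $s_n$ be the Rudin--Shapiro sequence, i.e., $-1$ raised to the number of blocks 11 in the binary expansion of $n$. If that expansion ends in exactly $j$ ones, then $d_n$ is determined by its last $j+2$ digits. So $d_n$ is again a mean-square limit of periodic sequences. Here $d\nu=dx/2\pi$~\cite{Que}, and the component~(\ref{cont}) is absolutely continuous.

\medskip
We now turn to the proof of Theorem~2. We first find a pulse that delays both modes by the same small phase $\delta$, and then repeat it. This is a problem of simultaneous control of two systems by one input, which has been studied for linear waves~\cite{TW,Niu}. We use the compactness--uniqueness method~\cite{BLR} and a fixed-point argument with frozen coefficients, as in~\cite{Zua}. In our case, the two systems differ only in that the nonlinearity distorts time differently in the two modes. The essential step is to show that this difference suffices.

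Put $\xi=A\kappa J_1(\kappa)$, so that $0<\xi<1/4$. On the wall, the modes have $R=1$ and $T=T_\pm(\tau)$, where $T_\pm$ is the inverse of
\[
\tau_\pm(T)=T\pm(\xi/\kappa)\sin\kappa T.
\]
We write
\[
w_\pm=dT_\pm/d\tau=(1\pm\xi\cos\kappa T_\pm)^{-1}.
\]
Let $\chi(T)$ be smooth, equal to 0 for $T\le0$ and to 1 for $T\ge1$. For small $\delta\ge0$, put $m_\pm^\delta=\pm A\cos(\kappa T-\delta\chi)$, and let $T_\pm^\delta$ be the inverse of $T\pm(\xi/\kappa)\sin(\kappa T-\delta\chi)$.

Let $k\ge3$ be an integer, $b\ge10$ a multiple of $P$, and $I=[-b,b]$. Let $Y$ be the Hilbert space of functions in the Sobolev space $H^k(\mathbb R)$ supported in $I$, with the norm $\|f\|=\|f^{(k)}\|_{L^2}$. Let $X^\delta$ be the space of pairs $\gamma=(\gamma_+,\gamma_-)$ in $H^{k-1/2}(\mathbb R)$ with $\gamma_\pm$ supported in $[-b+1,\,T_\pm^\delta(b)-1]$. To a small triple $y=(u,z_+,z_-)\in Y^3$ we assign the curves
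\[
c_\pm(\tau)=(e^{u},\,T_\pm^\delta+z_\pm).
\]

We seek $y$ and $\gamma$ such that $u$ is the wall field of both signals $g_\pm=m_\pm^\delta+\gamma_\pm$, with $v=T_\pm^\delta+z_\pm-\tau$. Equations~(\ref{imp}) at $\rho=1$ are equivalent to
\begin{align}
u&=w_\pm\{U[\gamma_\pm](c_\pm)+N_\pm\},\nonumber\\
z_\pm&=w_\pm\{V[\gamma_\pm](c_\pm)+M_\pm\}, \label{wall}
\end{align}
where
\begin{align*}
N_\pm&=U[m_\pm^\delta](c_\pm)\pm\xi u\cos\kappa T_\pm,\\
M_\pm&=\tau-T_\pm^\delta+V[m_\pm^\delta](c_\pm)\pm\xi z_\pm\cos\kappa T_\pm.
\end{align*}
The terms $N_\pm$ and $M_\pm$ vanish outside $I$ and are smooth functions of $(\tau,u,z_\pm,\delta)$. At $\delta=u=z_\pm=0$, they vanish together with their first derivatives in $u$ and $z_\pm$. Since $H^k(I)$ is an algebra,
\begin{equation}
\|N_\pm\|+\|M_\pm\|\le C(\delta+\|y\|^2). \label{quad}
\end{equation}
The two expressions for $u$ in Eqs.~(\ref{wall}) agree if $\mathcal L_{\delta,y}\gamma=w_-N_--w_+N_+$, where
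\begin{equation}
\mathcal L_{\delta,y}\gamma=w_+U[\gamma_+](c_+)-w_-U[\gamma_-](c_-). \label{L}
\end{equation}

To study this operator, introduce the Fourier multipliers $\Lambda=[2\pi(1+\partial)]^{-1/2}$ and $\Lambda^*=[2\pi(1-\partial)]^{-1/2}$. The kernels of $\Lambda^{\pm1}$ are supported in $[0,\infty)$, and those of $(\Lambda^*)^{\pm1}$ in $(-\infty,0]$. These kernels, and that of the unitary operator $\mathcal J=\Lambda^*\Lambda^{-1}$, are smooth away from the origin and decay exponentially. For a scalar $\gamma\in H^{k-1/2}$, the asymptotic expansions of $J_0$ and $J_1$ give
\begin{align}
U[\gamma]&=R^{-1/2}[(\Lambda\gamma)(q)+(\Lambda^*\gamma)(p)]+U_1,\nonumber\\
V[\gamma]&=R^{1/2}[(\Lambda\gamma)(q)-(\Lambda^*\gamma)(p)]+V_1, \label{asy}
\end{align}
with $q=T+R$ and $p=T-R$. For $1/2\le R\le2$, the $j$th $R$ derivatives of the multipliers of $U_1$ and $V_1$ are $O((1+|\Omega|)^{j-3/2})$. Thus $U_1$ and $V_1$ belong to $H^{k+1}$ on this strip.

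On the curves $c_\pm$, we regard $R$, $p$, and $q$ as functions of $\tau$. For small $\delta$ and $y$, the functions $p$ and $q$ are diffeomorphisms, uniformly bounded in $H^k_{\rm loc}$ together with their inverses. The chain rule gives two estimates. First, for $h$ bounded in $H^k(I)$,
\begin{equation}
\|(h\,\varphi\circ q)^{(k)}-h\,(q')^k\varphi^{(k)}\circ q\|_{L^2(I)}
\le C\|\varphi\|_{C^{k-1}(q(I))}, \label{chain}
\end{equation}
and likewise for $p$. Second, composition with $c_\pm$ is uniformly bounded from $H^{k+3/4}$ on a fixed rectangle into $H^k(I)$. Indeed, derivatives of order below $k$ are bounded, and those of order $k$ have $L^2$ traces on graphs over the $T$ axis. It follows that
\begin{equation}
\|U[\gamma_\pm](c_\pm)\|+\|V[\gamma_\pm](c_\pm)\|\le C\|\gamma\|_{X^\delta}. \label{bound}
\end{equation}
These functions vanish outside $I$ by the choice of supports in $X^\delta$. By Rellich's theorem, along bounded weakly null sequences, both the right-hand side of~(\ref{chain}) and the contribution of $U_1$ tend to zero.

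\medskip
\noindent\textbf{Lemma 1.} \emph{There is a $k_0$, depending only on $A$, such that the following holds for all $k\ge k_0$ and all $b$ as above. If $(\delta_n,y_n)\to0$, $\|f_n\|\le1$, and $f_n\to0$ weakly in $Y$, then, for large $n$,}
\[
f_n=\mathcal L_{\delta_n,y_n}\gamma_n+f_n^*,
\]
\emph{where $\gamma_n$ is bounded in $X^{\delta_n}$ and $\limsup\|f_n^*\|\le1/2$.}

\medskip
\noindent\emph{Proof.} We move pieces of $f_n$ along rays to places where they are stretched, which reduces their $k$th derivative. Fix one of the two signs, and omit it and the index $n$. The map $\Phi(\tau)=\tau_\pm(T_\pm(\tau)+2)$ describes one round trip of a ray. Suppose that $f$ is supported in a closed interval $K\subset I$, and that $\Phi(K)$ lies in the interior of an interval $K'\subset(-b,b)$. Define $\varphi$ and $\gamma$ by
\[
\varphi\circ q=R^{1/2}f/w,\qquad\gamma=\zeta\Lambda^{-1}\varphi.
\]
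Here $\zeta$ is a fixed smooth cutoff, equal to 1 up to a point slightly beyond $\max T_\pm(K)+1$ and vanishing from a point slightly before $b-1$ onward. Since $\Lambda^{-1}$ is causal and $q(-b)=-b+1$, the support of $\gamma$ is admissible.

The sequence $\varphi$ is bounded and weakly null in $H^k$, with supports in a fixed compact set. Hence $(1-\zeta)\Lambda^{-1}\varphi\to0$ in every Sobolev norm. For the same reason, $\mathcal J\varphi\to0$ with all derivatives away from the support of $\varphi$. Let $\zeta_1$ be a cutoff supported in $K'$ and equal to 1 near $\Phi(K)$, with $0\le\zeta_1\le1$. Equation~(\ref{asy}) gives
\[
wU[\gamma](c)=f+\tilde f+o(1),\qquad
\tilde f=\zeta_1wR^{-1/2}(\mathcal J\varphi)\circ p,
\]
where $o(1)$ refers to the norm of $Y$. Thus, modulo the range of $\mathcal L$, the function $f$ is replaced by $-\tilde f$, which is weakly null and supported in $K'$.

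We have $R\to1$ and $p',q'\to w$ uniformly. By~(\ref{chain}) and the unitarity of $\mathcal J$,
\begin{align}
\|w^{-k-1/2}\tilde f^{(k)}\|_{L^2}&\le\|\varphi^{(k)}\|_{L^2}+o(1)\nonumber\\
&=\|w^{-k-1/2}f^{(k)}\|_{L^2}+o(1). \label{step}
\end{align}
Interchanging $(q,\Lambda)$ and $(p,\Lambda^*)$ gives the same step for $\Phi^{-1}$, and this step is allowed when $K$ contains the right end of $I$.

Given $\tau_0\in I$, choose the sign for which $\pm\cos\kappa\tau_0\le0$. Since $|\kappa T_\pm-\kappa\tau|\le\xi$, we have $1/w(\tau_0)\le1+\xi^2<1+\xi/4$. Iterate $\Phi$ if $\tau_0\le0$, and $\Phi^{-1}$ otherwise. At each step, the phase $\kappa T$ moves by $2\kappa=2\pi-1.47\ldots$. Five successive phases therefore leave no gap as long as $2\pi/3$ on the circle. So within four steps we reach a point where $\pm\cos\kappa T\ge1/2$, i.e., $1/w\ge1+\xi/2$. All these iterates lie within distance 9 of $\tau_0$ and at a distance greater than 1 from the ends of $I$.

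By periodicity, there is a length $h_0>0$, independent of $k$ and $b$, with the following property. For any interval of length $h_0$ containing $\tau_0$, the successive intervals $K,K',\ldots$ can be chosen shorter than 1, with $1/w\le1+\xi/4$ on the first and $1/w\ge1+\xi/3$ on the last. By~(\ref{step}), a piece supported in the first interval has its norm reduced, up to $o(1)$, by the factor $\lambda^{k+1/2}$, where
\[
\lambda=\frac{1+\xi/4}{1+\xi/3}<1.
\]

Now split $f$ by a partition of unity $\{\psi_i\}$, made of translates by $h_0/2$ of a nonnegative bump of width $h_0$, and move each piece in this way. No piece travels farther than 11. Hence at most $D$ of the final pieces overlap at any point, where $D$ depends only on $h_0$. Since $\sum\psi_i^2\le1$,
\[
\|f^*\|^2\le D\lambda^{2k+1}\sum_i\|\psi_if\|^2+o(1)\le D\lambda^{2k+1}+o(1).
\]
It remains to choose $k_0\ge3$ with $D\lambda^{2k_0+1}\le1/4$. $\square$

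\medskip
From now on, we fix $k\ge\max(k_0,l+2)$.

\medskip
\noindent\textbf{Lemma 2.} \emph{If $b$ is large enough, $\mathcal L_{0,0}$ has dense range in $Y$.}

\medskip
\noindent\emph{Proof.} Let $\mathcal N_b$ be the space of continuous functionals on $Y$ that annihilate the range. It is finite-dimensional. Otherwise, there would be an orthonormal sequence $f_n$ orthogonal to the range, and Lemma~1 would give $1=\langle f_n,f_n^*\rangle\le1/2+o(1)$.

Let $\mathcal K=U[\,\cdot\,](1,\cdot)$. This is convolution with $\pi^{-1}(1-T^2)^{-1/2}$ on $[-1,1]$, and its multiplier is $J_0(\Omega)$. Smooth pairs supported in $(-b+1,b-1)$ are dense in $X^0$. Changing variables in Eq.~(\ref{L}), we see that $\mathcal N_b$ consists of the distributions $F\in H^{-k}(-b,b)$ for which
\begin{equation}
\mathcal KF_\pm=0\ \text{ on }(-b+1,b-1),\qquad F_\pm=F\circ\tau_\pm. \label{ann}
\end{equation}

For $b'>b$, restriction maps $\mathcal N_{b'}$ injectively into $\mathcal N_b$. Indeed, suppose that $F_+$ vanishes on $(-b,b)$ and that $T_0\in[b,b')$ is the first point of its support to the right. By Titchmarsh's convolution theorem~\cite{Hor}, $T_0-1$ lies in the support of $\mathcal KF_+$, contrary to~(\ref{ann}). The left side is treated in the same way. Hence $\dim\mathcal N_b$ is eventually constant, and the restrictions are then bijective. For large $b$, we can therefore identify $\mathcal N_b$ with the space of $F\in H^{-k}_{\rm loc}(\mathbb R)$ satisfying $\mathcal KF_\pm=0$ on the whole line.

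This finite-dimensional space is invariant under translation by $P$. If it is nonzero, its complexification contains an $F\ne0$ with $F(\tau+P)=e^{i\omega_0P}F(\tau)$. Then
\[
F_\pm=\sum_{\omega\in S}a^\pm_\omega e^{i\omega T},\qquad
S=\{\omega\in\omega_0+\kappa\mathbb Z:\ J_0(\omega)=0\},
\]
with polynomially bounded coefficients. All zeros of $J_0$ are real, so $\omega_0$ is real. We show first that $F$ is smooth, and then that it vanishes.

The set $S$ is sparse, by Jarn\'ik's argument for lattice points on a convex curve~\cite{Jar}. If $\kappa_m,\kappa_n,\kappa_j\in S$ with $m<n<j$, the number
\[
(n-m)(\kappa_j-\kappa_n)-(j-n)(\kappa_n-\kappa_m)
\]
is an integer multiple of $\kappa$. It is positive, because the gaps $\kappa_{n+1}-\kappa_n$ increase strictly by Sturm's comparison theorem. It is also at most $C(j-m)/m$, because $\kappa_n=(n-1/4)\pi+O(1/n)$. Thus $j\ge(1+\kappa/C)m$. Negative zeros are treated alike. So $S$ has a bounded number of points in each dyadic range of $|\omega|$.

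Next, $F_-=F_+\circ\psi$, where $\psi=T_+\circ\tau_-$ is real analytic and not affine, and $3/5\le\psi'\le5/3$. Therefore
\[
a^-_\omega=\sum_{\omega'\in S}a^+_{\omega'}\,\frac1P\int_0^Pe^{i[\omega'\psi(T)-\omega T]}dT,
\]
where the integrands are periodic. If $\omega/\omega'\notin[1/2,2]$, integration by parts shows that the integral decays faster than any power of $|\omega|+|\omega'|$. The number of remaining terms is bounded. For them, van der Corput's lemma~\cite{Ste} bounds the integral by $C|\omega|^{-\epsilon}$ with a fixed $\epsilon>0$, because the zeros of $\psi''$ have finite order. Thus $a^+_\omega=O(|\omega|^s)$ implies $a^-_\omega=O(|\omega|^{s-\epsilon})$, and the same holds with the signs interchanged. Iterating, we find that $F$ is smooth.

Finally, no two zeros of $J_0$ differ by $\kappa$, since their smallest gap is $\kappa_2-\kappa_1=3.11\ldots$. Hence
\[
\int_0^P|F_\pm'(T)|^2\cos\kappa T\,dT=0.
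\]
Passing to the variable $\tau$ and subtracting the two identities, we obtain
\begin{align*}
\int_0^P|F'(\tau)|^2\big[&\cos\kappa T_+-\cos\kappa T_-\\
&+\xi(\cos^2\kappa T_++\cos^2\kappa T_-)\big]d\tau=0.
\end{align*}
The bracket is even and $P$-periodic. It equals $2\xi$ at $\kappa\tau=0$ and $\pi$. Between these points it is positive, because there $0<\kappa T_+<\kappa\tau<\kappa T_-<\pi$. So $F$ is constant. Since $J_0(0)=1$, this constant is zero, which is a contradiction. $\square$

\medskip
\noindent\emph{Proof of Theorem 2.} Fix $b$ as in Lemma~2. We claim that for all small $\delta$ and $y$, and every $f\in Y$, the equation $\mathcal L_{\delta,y}\gamma=f$ has a solution with $\|\gamma\|_{X^\delta}\le C\|f\|$. It suffices to bound the adjoints uniformly from below.

If there were no such bound, we could find $(\delta_n,y_n)\to0$ and unit vectors $f_n$ with $\|\mathcal L_{\delta_n,y_n}^*f_n\|\to0$. For a fixed smooth pair $\gamma$ supported in $(-b+1,b-1)$, we have $\mathcal L_{\delta_n,y_n}\gamma\to\mathcal L_{0,0}\gamma$ in $Y$. Every weak limit point of $f_n$ is therefore orthogonal to the range of $\mathcal L_{0,0}$, and is zero by Lemma~2. Lemma~1 then gives
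\[
1=\langle\mathcal L_{\delta_n,y_n}^*f_n,\gamma_n\rangle+\langle f_n,f_n^*\rangle\le1/2+o(1).
\]
This contradiction proves the claim.

Now take a small $\delta>0$, and let $\mathcal B$ be the ball $\|y\|^2\le\delta$ in $Y^3$. By the claim and~(\ref{quad}), there is a constant $C_1$, independent of $\delta$, such that for each $y\in\mathcal B$ the conditions
\begin{equation}
\mathcal L_{\delta,y}\gamma=w_-N_--w_+N_+,\qquad\|\gamma\|_{X^\delta}\le C_1\delta \label{adm}
\end{equation}
define a nonempty convex set of pairs $\gamma$. Let $\Gamma(y)\subset Y^3$ be the set of right-hand sides of Eqs.~(\ref{wall}) for these $\gamma$. It is nonempty and convex. By~(\ref{quad}) and~(\ref{bound}), its elements have norm at most $C_2\delta$, so $\Gamma(y)\subset\mathcal B$ for small $\delta$.

In the weak topology, $\mathcal B$ is compact and metrizable, and $\Gamma$ has a closed graph. Indeed, weak convergence of $y$ and $\gamma$ implies their uniform convergence, so Eqs.~(\ref{wall}) and the equation in~(\ref{adm}) pass to the limit pointwise. A self-map of a compact convex set in a locally convex space, with nonempty convex values and a closed graph, has a fixed point~\cite{Gli}. We thus obtain a solution of Eqs.~(\ref{wall}) with $y$ and $\gamma$ of size $O(\delta)$.

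Since $H^{k-1/2}\subset C^{k-2}$, the signals $g_\pm=m_\pm^\delta+\gamma_\pm$ belong to $C^l$. They obey~(\ref{small}) for small $\delta$, because $A\kappa<0.09$. The roots of Eqs.~(\ref{imp}) are therefore unique, and both signals have the same wall field $u=O(\delta)$. They equal $\pm A\cos\kappa T$ for $T\le-b$ and $\pm A\cos(\kappa T-\delta)$ for $T\ge b$. Their sum is $\gamma_++\gamma_-=O(\delta)$.

Choose $\delta=\pi/N$ with a large integer $N$. The translate $g_\pm(T-3bj-j\delta/\kappa)$ leads from $\pm A\cos(\kappa T-j\delta)$ to $\pm A\cos(\kappa T-(j+1)\delta)$. Join these translates for $j=0,\ldots,N-1$. The transitions are more than 4 apart, so the wall field at any time involves at most one of them and remains common to the two signs. The total phase shift is $\pi$. A translation by a multiple of $P$ and a sufficiently large $\Delta$ now give Eq.~(\ref{swap}), and both bounds involving $\eta$ hold for large $N$. $\square$

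\medskip
Thus, the nonlinear resonator can create a singular continuous spectrum from a drive that contains only lines, with no dissipation and no shock formation. This does not conflict with Theorem~1, because the axis signal of the new solutions is not almost periodic. The drive records when the mode is switched, whereas the field records the parity of the number of switchings. The nonlinearity is indispensable: the distinction between $T_+$ and $T_-$, on which both lemmas rest, disappears at $\alpha=0$.

The pulse $Q$ is obtained from a fixed-point theorem rather than in closed form, and we make no claim about stability under errors in its shape. The drives~(\ref{drive}) are almost periodic in the mean square, but not uniformly in the sense of Bohr. Whether a wall voltage consisting of just two sinusoids can produce a continuous spectrum remains open.

\end{document}
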